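\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{setspace}
\usepackage{enumitem}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of Efficiency in the\\ Combinatorial Multi-Round Ascending Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Combinatorial Multi-Round Ascending Auction (CMRA) is a package auction used to sell spectrum. Kasberger and Teytelboym showed that it allocates efficiently under truthful bidding, whatever the bidders' valuations. We give a proof without case distinctions: under truthful bidding, the closing rule is the definition of efficiency with a floor placed under each bidder's value. We then use the same inequality to determine exactly when the auction ends. It ends with indivisible goods, but it can run forever if marginal values are unbounded. We also obtain a short proof of the truthtelling equilibrium with symmetric caps and any number of bidders.
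\end{abstract}

\onehalfspacing
\section{Introduction}

Spectrum licenses are often complements, so there may be no linear prices at which the market clears. The \emph{Combinatorial Multi-Round Ascending Auction} (CMRA), designed by DotEcon and first run in Denmark in 2016, responds by letting bidders place package bids alongside an ordinary price clock. The clock stops once the auctioneer can maximize revenue without leaving any bidder out.

The first main result of \citet[Theorem~1]{KT}, henceforth KT, is that the CMRA is efficient under \emph{CMRA-truthful} bidding. Under this strategy, bidder $i$ offers for each package her value $U_i$ less the surplus $V_i(p)$ she could earn at the clock prices $p$, provided that the difference is non-negative. The result covers any number of bidders, any number of divisible or indivisible goods, and general valuations and price adjustment rules.

This paper gives a simpler proof. We observe that an allocation $x$ closes the auction if and only if
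\[
\sum_i U_i(x_i)\ \ge\ \sum_i\max\{U_i(y_i),V_i(p)\}\qquad\text{for every feasible } y.
\]
Deleting the floors $V_i(p)$ can only lower the right-hand side, so $x$ is efficient. Once nothing is demanded at clock prices, the floors are zero, so every efficient allocation closes the auction (Theorem~\ref{thm:main}).

KT argue differently. They track the set of allocations on which everyone has bid and ask whether it contains the efficient one. If it does, they compare revenues within the set and let prices grow. If it does not, they treat the empty set separately, form the coalition of bidders who have bid on their efficient bundles, prove by contradiction that this coalition is non-empty, and show that it outbids the set. Our proof keeps only the bound $\max\{a,0\}\ge a$ from their last step. It needs no cases because the requirement that everyone has bid on $x$ is just the instance $y=x$ of the displayed inequality.

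Our remaining results are applications, and the proof of Theorem~\ref{thm:main} does not use them. First, we give a necessary and sufficient condition for the auction to end (Proposition~\ref{prop:end}). Some condition is needed: KT's model admits utilities for which the auction never ends (Example~\ref{ex:never}). Second, we reprove KT's result that truthful bidding is an equilibrium with non-decreasing marginal values and symmetric caps (Theorem~\ref{thm:eq}), replacing their enumeration of deviations by one payoff bound.

The ingredients of our argument are classical. \citet{BW} introduced bids equal to value minus a constant and showed that equilibria in such bids are efficient. \citet{PU} proved the efficiency of an ascending package auction by linear programming duality, and \citet{BO} developed the theory of competitive equilibrium with personalized package prices. The efficiency half of Theorem~\ref{thm:main} can be read as the first welfare theorem for those prices, although we need to set up neither the prices nor a linear program. The link with the core and the Vickrey bound on payoffs, which we use in the applications, come from \citet{AM} and \citet{DM}. Our contribution is to reduce both parts of the CMRA's closing rule to one inequality. We know of no earlier proof for the CMRA other than KT's, and no proof below relies on a cited result.

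The next section gives an example. Section~\ref{sec:model} sets out the model. Sections~\ref{sec:truthful} and~\ref{sec:strategic} treat truthful and strategic bidding, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{app:proofs}.

\section{Illustrative Example: Scores vs.\ Welfare}\label{sec:example}

Two identical lots are for sale. Bidder~1 values the pair at \$10 and a single lot at nothing. Bidder~2 values either one or two lots at \$7. The efficient allocation is $(2,0)$. A plain clock auction misses it, because bidder~1 leaves when the price per lot passes \$5.

At clock price $p$, the surpluses are $V_1=\max\{10-2p,0\}$ and $V_2=\max\{7-p,0\}$. Call $\sum_i\max\{U_i(y_i),V_i\}$ the \emph{score} of allocation $y$. The score is the revenue from $y$ plus $V_1+V_2$, so the auctioneer ranks allocations by score. The score equals welfare exactly when both bidders have bid on $y$. The table follows two allocations; no other scores more than $(0,1)$.

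\begin{center}
\begin{tabular}{ccccc}
\toprule
$p$ & $V_1$ & $V_2$ & Score of $(2,0)$ & Score of $(0,1)$\\
\midrule
0 & 10 & 7 & 17 & 17\\
3 & 4 & 4 & 14 & 11\\
5 & 0 & 2 & 12 & 7\\
7 & 0 & 0 & 10 & 7\\
\midrule
\multicolumn{3}{c}{Welfare} & 10 & 7\\
\bottomrule
\end{tabular}
\end{center}

At \$5, both bidders have bid on the inefficient allocation $(0,1)$. For that very reason its score has fallen to 7, whereas the score of $(2,0)$ can never fall below 10. The auction continues until \$7, when the highest score meets the highest welfare.

\section{The auction}\label{sec:model}

We use KT's general model. A set $N$ of $n$ bidders competes for $m$ divisible or indivisible goods in bounded supply. Bidder $i$'s feasible bundles form a bounded set $X_i\subseteq\mathbb R^m_+$ containing $0$, with $X_i\subseteq\mathbb Z^m_+$ if goods are indivisible. The feasible allocations form a set $\mathcal X\subseteq\prod_i X_i$. Payoffs are quasilinear, with values $U_i\colon X_i\to\mathbb R_+$ and $U_i(0)=0$. An allocation is \emph{efficient} if it maximizes $\sum_iU_i(x_i)$ on $\mathcal X$. Bidder $i$'s surplus at prices $p\in\mathbb R^m_+$ is
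\[
V_i(p)=\max_{x_i\in X_i}\{U_i(x_i)-px_i\}.
\]
As in KT, these maxima are taken to be attained. The function $V_i$ is non-negative and non-increasing, and it is continuous because $X_i$ is bounded. We do not need KT's assumptions that values are monotone and that the efficient allocation exhausts supply.

\paragraph{Bids.} In each clock round, bidder $i$ names a \emph{headline demand} $h_i(p)$, which is a bid of $ph_i(p)$ on that bundle. She may also place non-negative \emph{additional bids} that do not exceed clock prices. Let $B_i(x_i;p)$ be her highest bid so far on $x_i$, or $-\infty$ if there is none.

\paragraph{Closing rule.} An allocation $x\in\mathcal X$ \emph{closes} the auction at $p$ if every bidder $i$ has bid on $x_i$ and
\begin{equation}\label{eq:close}
\sum_{i\in N}B_i(x_i;p)\ \ge\ \sum_{i\in I}B_i(y_i;p)\qquad\text{for all } y\in\mathcal X\text{ and } I\subseteq N.
\end{equation}
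This is the form of the rule stated in KT's proof; the set $I$ records that competing allocations may leave bidders out. The auction ends as soon as some allocation closes it. Any such allocation may be chosen, and bidders pay their bids.

\paragraph{Price adjustment.} Prices start at zero, move continuously, and never fall. While the auction is open and some good is headline-demanded, the price of at least one such good rises. To exclude a clock that slows to a halt, we let this happen at some positive minimum rate, normalized to one. The rate matters only for statements that the auction ends.

We call $P$ a \emph{choke price} if no good priced above $P$ is ever headline-demanded. For truthful bidders and indivisible goods, $P=\max_iV_i(0)$ is a choke price. With divisible goods that can be dropped from any bundle, so is any upper bound on marginal values.

\paragraph{CMRA-truthful bidding.} A bidder is \emph{CMRA-truthful} if her headline demand attains $V_i(p)$ and she bids $U_i(x_i)-V_i(p)$ on exactly those bundles for which this amount is non-negative. Her headline bid obeys the same formula, and her current bids supersede earlier ones because $V_i$ is non-increasing. Hence
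\begin{equation}\label{eq:bids}
B_i(x_i;p)=\begin{cases}U_i(x_i)-V_i(p)&\text{if } U_i(x_i)\ge V_i(p),\\ -\infty&\text{otherwise.}\end{cases}
\end{equation}
Like KT, we take the activity rule to permit these bids.

\section{Outcomes under truthful bidding}\label{sec:truthful}

All bidders are CMRA-truthful in this section.

\subsection{Efficiency}

\begin{theorem}\label{thm:main}
An allocation $x\in\mathcal X$ closes the auction at $p$ if and only if
\begin{equation}\label{eq:star}\tag{$\star$}
\sum_{i\in N}U_i(x_i)\ \ge\ \sum_{i\in N}\max\{U_i(y_i),V_i(p)\}\qquad\text{for all } y\in\mathcal X.
\end{equation}
Consequently:
\begin{enumerate}[label=(\roman*)]
\item The auction can end only with an efficient allocation.
\item The auction ends at the latest when all headline demands are zero. In particular, it ends in finite time if there is a choke price.
\end{enumerate}
\end{theorem}

Part~(i) is KT's efficiency theorem in its full generality. To see where \eqref{eq:star} comes from, add the constant $V_i(p)$ to whatever the auctioneer collects from bidder $i$. Accepting her bid is then worth $U_i(y_i)$, and leaving her out is worth $V_i(p)$. The auctioneer therefore acts as a welfare maximizer who is offered a reward for leaving bidders out. An allocation that is best with the rewards on offer, and claims none of them, is also best without them.

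\subsection{Termination}

Part~(ii) covers all markets with indivisible goods, as well as the divisible-good model of KT's strategic analysis. KT state their theorem without a proviso about termination, but one cannot be avoided.

\begin{example}[An auction that never ends]\label{ex:never}
One unit of a divisible good is for sale, and $X_1=X_2=[0,1]$. Let $U_1(z)=2-2\sqrt{1-z}$ and $U_2(z)=\sqrt z$. Both functions are continuous and strictly increasing. The allocation $(1-z,z)$ yields welfare $2-\sqrt z$, so $(1,0)$ is the only efficient allocation, and all of KT's assumptions hold. But $\sqrt z>pz$ for small $z>0$, so $V_2(p)>0$ at every price. Bidder~2 never bids on the empty package, and by Theorem~\ref{thm:main}(i) the auction never ends.\hspace*{\fill}$\blacktriangleleft$
\end{example}

Inequality \eqref{eq:star} also settles the cases without a choke price. Let $w(I)=\sup_{y\in\mathcal X}\sum_{i\in I}U_i(y_i)$, and let $d_i=w(N)-w(N\setminus\{i\})\ge0$ be bidder $i$'s Vickrey payoff.

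\begin{proposition}\label{prop:end}
Some allocation closes the auction at $p$ if and only if
\begin{equation}\label{eq:core}
\sum_{i\in S}V_i(p)\ \le\ w(N)-w(N\setminus S)\qquad\text{for all } S\subseteq N.
\end{equation}
Along a price path on which every $V_i$ tends to zero, the auction ends if and only if each bidder with $d_i=0$ reaches $V_i=0$ in finite time.
\end{proposition}

By \eqref{eq:bids}, bidder $i$ earns $V_i(p)$ if the auction ends at $p$, and \eqref{eq:core} lists the core constraints on these payoffs. The CMRA thus stops when the surpluses first enter the core.

Even an auction that never stops approaches efficiency as the surpluses vanish. The bids on an efficient allocation raise at least $w(N)-\sum_iV_i(p)$, and no bid exceeds its value. So in every round, any revenue-maximizing selection of bids yields at least this much welfare.

\section{Outcomes under strategic bidding}\label{sec:strategic}

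Now let there be one unit of a divisible good and a common cap $\lambda\in(1/n,1)$, so that $\mathcal X=\{x\in[0,\lambda]^n:\sum_ix_i\le1\}$. Values $U_i=U(\cdot\,;\theta_i)$ are continuously differentiable, and marginal values are positive and increasing in the type $\theta_i$. An auction that never ends pays zero. A strategy profile is an \emph{ex-post equilibrium} if no bidder gains by deviating at any type profile. The following result is KT's Theorem~2(i) for $n=2$ and their Theorem~B.1 in general.

\begin{theorem}\label{thm:eq}
If marginal values are non-decreasing in quantity, then CMRA-truthful bidding is an ex-post equilibrium.
\end{theorem}

KT sort deviations by the rank of the deviator, the quantity she seeks, and the rivals she displaces. We show instead that no strategy earns more than $d_i$ against truthful rivals. It then suffices to find one closing price at which every bidder's surplus is at least $d_i$.

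\section{Conclusion}\label{sec:conclusion}

Under truthful bidding, the CMRA maximizes welfare with a floor under each bidder's value, and the clock serves to lower the floors. This explains why efficiency depends neither on the shape of the valuations nor on the price adjustment rule. The rule determines only whether and where the surpluses enter the core. A natural next question is which rules select core points that give bidders good incentives when there are several goods.

\appendix
\section{Omitted Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:truthful}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute \eqref{eq:bids} into \eqref{eq:close} and choose the best $I$. Then $x$ closes the auction if and only if $U_i(x_i)\ge V_i(p)$ for all $i$ and
\[
\sum_{i\in N}\bigl(U_i(x_i)-V_i(p)\bigr)\ \ge\ \sum_{i\in N}\max\{U_i(y_i)-V_i(p),0\}\qquad\text{for all } y\in\mathcal X.
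\]
Adding $\sum_iV_i(p)$ turns the second condition into \eqref{eq:star}, and the first condition is \eqref{eq:star} at $y=x$. This proves the equivalence.

(i) The right-hand side of \eqref{eq:star} is at least $\sum_iU_i(y_i)$, so $x$ is efficient.

(ii) If all headline demands are zero, then every $V_i(p)$ is zero and every efficient $x$ satisfies \eqref{eq:star}. So while the auction is open, the price of some demanded good is rising at rate at least one. Given a choke price $P$, each of the $m$ goods can play this role for at most $P$ units of time. There is a first closing round because \eqref{eq:star}, with $x$ efficient, is a closed condition on $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
The largest value of the left-hand side of \eqref{eq:star} is $w(N)$. Choosing the set $S$ of bidders who contribute their floors shows that the supremum of the right-hand side is $\max_{S\subseteq N}\{w(N\setminus S)+\sum_{i\in S}V_i(p)\}$. This gives \eqref{eq:core}.

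If $d_i=0$, then \eqref{eq:core} with $S=\{i\}$ requires $V_i(p)=0$. Conversely, suppose that all surpluses tend to zero and that those of bidders with $d_i=0$ reach zero. Then eventually $V_i(p)\le d_i/n$ for all $i$. Since $w$ is monotone, every non-empty $S$ satisfies $\sum_{i\in S}V_i(p)\le\max_{i\in S}d_i\le w(N)-w(N\setminus S)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:strategic}}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Suppose that bidder $i$'s rivals are truthful, the auction ends at $q$ with allocation $x$, and bidder $i$ pays $t$. The auctioneer could leave her out, so for every $y\in\mathcal X$,
\[
t+\sum_{j\ne i}\bigl(U_j(x_j)-V_j(q)\bigr)\ \ge\ \sum_{j\ne i}\max\{U_j(y_j)-V_j(q),0\}\ \ge\ \sum_{j\ne i}\bigl(U_j(y_j)-V_j(q)\bigr).
\]
Hence $t+\sum_{j\ne i}U_j(x_j)\ge w(N\setminus\{i\})$, and her payoff $U_i(x_i)-t$ is at most $d_i$. It remains to show that truthful bidding earns at least $d_i$.

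Order the bidders so that $\theta_1\ge\dots\ge\theta_n$. Write $1=(k-1)\lambda+r$ with an integer $k\le n$ and $0<r\le\lambda$. Both $U_j(r)$ and $\Delta_j=U_j(\lambda)-U_j(r)$ are non-increasing in $j$. Let $a=U_{k+1}(r)$, or $a=0$ if $k=n$, and define $p$ by $p\lambda=\Delta_k+a$. Then
\[
U_j(\lambda)-p\lambda=(\Delta_j-\Delta_k)+(U_j(r)-a)
\]
is non-negative for $j\le k$ and non-positive for $j>k$. By convexity, $V_j(p)=\max\{U_j(\lambda)-p\lambda,0\}$. The truthful bids at $p$ are therefore as follows.
\begin{itemize}
\item Bids on $\lambda$ are at most $p\lambda$, and bidders $j\le k$ bid exactly $p\lambda$.
\item A bid on $r$, if made, is $a+\Delta_k-\Delta_j$ for $j\le k$ and $U_j(r)$ for $j>k$. These bids are at most $a$, and bidder $k$ and (if $k<n$) bidder $k+1$ bid exactly $a$.
\item Bidders $j>k$ bid zero on the empty package.
\end{itemize}
The revenue $\sum_j\max\{U_j(y_j)-V_j(p),0\}$ is convex in $y$, so it is maximized at a vertex of $\mathcal X$. A vertex assigns $\lambda$ to at most $k-1$ bidders, $r$ to at most one further bidder, and nothing to the rest. Revenue is thus at most $(k-1)p\lambda+a$.

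Hand out the shares $\lambda,\dots,\lambda,r,0,\dots,0$ in order of type. Let $x$ be the result, and let $y$ be the result when bidder $i$ is skipped (if $k=n$, the share $r$ is then unsold). By the list above, both attain the revenue bound, all bidders have bid on $x$, and all bidders $j\ne i$ have bid on $y$. So $x$ closes the auction at $p$, and it is efficient by Theorem~\ref{thm:main}. Equating the two revenues gives
\[
V_i(p)=\sum_{j\in N}U_j(x_j)-\sum_{j\ne i}U_j(y_j)\ \ge\ w(N)-w(N\setminus\{i\})=d_i.
\]
The truthful auction ends at some $p'\le p$, and bidder $i$ earns $V_i(p')\ge V_i(p)\ge d_i$.
\end{proof}

\singlespacing
\end{document}
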